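# The universal KZB connection of a divisor in an abelian variety, and formality of abelian arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toledano Laredo and Yang constructed a universal KZB connection on the complement of the elliptic arrangement of a root system. We construct one, by a closed formula, on the complement of an arbitrary divisor in an arbitrary complex abelian variety, and show that its monodromy computes the Malcev Lie algebra. We then determine exactly which arrangements in abelian varieties have 1-formal complement and which have formal complement. Finally, we extend the connection over the moduli of the elliptic curve for all integral elliptic arrangements.

## 1. Introduction

### 1.1. Previous results

Calaque, Enriquez and Etingof [CEE] constructed the universal KZB connection on configuration spaces of an elliptic curve; see also Levin and Racinet [LR]. They used it to recover Bezrukavnikov's description [Be] of the Malcev Lie algebra. Toledano Laredo and Yang [TLY] treated the arrangements of crystallographic root systems. Their results are a flatness criterion, the Malcev isomorphism, failure of 1-formality, and an extension over the moduli space.

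Calaque and Gonzalez [CG] added level structures in type A, and proposed constructing such a connection for complex reflection groups. Hopper [Ho] and Fonseca and Matthes [FM] treated an elliptic curve minus torsion points.

For any smooth variety, Morgan [Mo] and Hain [Ha] describe the Malcev Lie algebra in terms of a normal crossing compactification, but give no closed formula for a connection. For arrangements there are smaller models [Bi, Du, BR], from which a presentation can be extracted.

Graphic elliptic arrangements are 1-formal exactly when the graph has no triangle ([BMPP, Theorem 1.2]; see also [Pa]). Suciu [Su] asks to what extent formality properties of elliptic arrangements are combinatorial.

### 1.2. The connection

Let $A=V/\Lambda$ be an abelian variety of dimension $n$. Let $D=\bigcup_{j\in J}D_j$ be a reduced divisor with irreducible components $D_j$ and arbitrary singularities. Put $U=A\setminus D$ and $D_j^\circ=D_j\setminus\operatorname{Sing}D$. We write $f_j$ for a local equation of $D_j$.

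Let $V_j\subset V$ be the span of the tangent spaces of $D_j^\circ$. Either $V_j=V$, or $V_j$ is a hyperplane and $D_j$ is a translate of an abelian subvariety. In the second case we call $D_j$ *linear*. We call $D$ an *arrangement* if all its components are linear.

The Appell–Humbert theorem gives a theta function $\vartheta_j$ with divisor $D_j$ and a Hermitian form $h_j$, linear in its first argument, such that
$$G_j(z)=\log|\vartheta_j(z)|^2-h_j(z,z)$$
is $\Lambda$-periodic. The class $c_j\in H^2(A)$ of $D_j$ satisfies $2\pi i\,c_j(v,v')=h_j(v',v)-h_j(v,v')$.

On $E_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ write $u=p+\tau q$ with $p,q$ real, and put $\kappa=\pi/\operatorname{Im}\tau$. Let $\theta$ be the odd Jacobi theta function with $\theta'(0)=1$. Following [LR, BL], set
$$F(u,w)=\frac{\theta(u+w)}{\theta(u)\theta(w)},\qquad \phi(u,w)=e^{2\pi iqw}F(u,w)-\frac1w .$$
Then $\phi$ is a power series in $w$ whose coefficients are smooth functions on $E_\tau\setminus\{0\}$.

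For linear $D_j$, choose $\alpha_j\in V^*$ with kernel $V_j$ and $\alpha_j(\Lambda)=\mathbb Z+\tau_j\mathbb Z$. Then $D_j$ is the zero fibre of a map $u_j=\alpha_j-a_j:A\to E_{\tau_j}$, and $h_j(v,v')=\kappa_j\alpha_j(v)\overline{\alpha_j(v')}$. Choose $e_j\in V$ with $\alpha_j(e_j)=1$.

Let $\mathfrak g$ be a pronilpotent complex Lie algebra. Given an antilinear map $x:V\to\mathfrak g$, a linear map $y:V\to\mathfrak g$ and elements $t_j\in\mathfrak g$, define
$$\omega=x(dz)+y(dz)+\sum_j\omega_j,\qquad
\omega_j=\begin{cases}\phi(u_j,w_j)(t_j)\,du_j&\text{if $D_j$ is linear},\\ t_j\,\partial G_j&\text{otherwise},\end{cases}$$
where $w_j=\kappa_j^{-1}\operatorname{ad}x(e_j)$.

Let $D_j^\nu$ be the normalization of $D_j$. For a prime divisor $Z\subset D_j^\nu$ and $k\ne j$, let $m_{Z,k}$ be the multiplicity of $Z$ in the pullback of $D_k$. Consider the following relations.

- **(R1)** $[x(v),x(v')]=[y(v),y(v')]=0$ and $[x(v'),y(v)]=\sum_jh_j(v,v')t_j$.
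- **(R2)** $[x(v),t_j]=[y(v),t_j]=0$ for $v\in V_j$.
- **(R3)** $[t_j,\sum_{k\ne j}m_{Z,k}t_k]=0$ for every $j$ and every $Z\subset D_j^\nu$.

Let $\mathfrak t$ be the Lie algebra with these generators and relations. Give $x,y$ weight 1 and $t_j$ weight 2, and let $\hat{\mathfrak t}$ be the completion.

Call a $(1,0)$-form on $U$ *logarithmic* if, locally on $A$, it equals $\sum r_j\,d\log f_j+\beta$ with $r_j$ and $\beta$ smooth. Its *residue* along $D_j$ is $r_j|_{D_j}$. The *mean* of a form is obtained by averaging its coefficients over $A$.

### 1.3. Results

**Theorem A.** *Let $D$ be any reduced divisor.*

1. *The connection $d+\omega$ is flat if and only if (R1)–(R3) hold.*
2. *Let $x:V\to\mathfrak g$ be antilinear and $K$ a logarithmic $\mathfrak g$-valued form such that $d+x(dz)+K$ is flat. Then the residues $t_j$ of $K$ are constant. If $y(dz)$ is the mean of $K$, then $x(dz)+K=\omega$.*

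By (2), the $\hat{\mathfrak t}$-valued form $\omega$ is independent of all choices and functorial for isomorphisms of pairs $(A,D)$. In particular, it is equivariant for every group of automorphisms of $A$ preserving $D$. Taking for $D$ the reflection hypersurfaces gives a universal KZB connection for every complex reflection group acting on an abelian variety.

**Theorem B.** *The monodromy of $d+\omega$ induces an isomorphism from the complex Malcev Lie algebra of $\pi_1(U)$ onto $\hat{\mathfrak t}$.*

A *direction* of an arrangement is a class $P\subset J$ of components that are translates of one another. We write $\alpha_P$ and $c_P$ for the corresponding linear form and cohomology class. Formality is understood over $\mathbb C$. Recall that $U$ is *1-formal* if its Malcev Lie algebra is the completion of a quadratic Lie algebra.

**Theorem C.** *Let $D$ be an arrangement in any abelian variety.*

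1. *$U$ is 1-formal if and only if*
$$\text{the sum }\ \sum_P c_P\wedge H^1(A,\mathbb C)\subset H^3(A,\mathbb C)\ \text{ is direct.}\tag{$*$}$$
2. *$U$ is formal if and only if the forms $\alpha_P$ are linearly independent.*

For example, a graphic elliptic arrangement is formal exactly when the graph is a forest.

Call an arrangement *integral* if $A=L\otimes E_\tau$ for a lattice $L$ and each $\alpha_j$ is a primitive element of $L^*$.

**Corollary.** *An integral arrangement is 1-formal if and only if the points $[\alpha_P]\in\mathbb P(V^*)$ impose independent conditions on quadrics and their homogeneous ideal is generated in degrees at most 2. This property is determined by the poset of connected components of intersections. It is not determined by the matroid of the $\alpha_j$.*

**Theorem D.** *For every integral arrangement, with the real coordinates of the $a_j$ held fixed, $d+\omega$ extends to an explicit flat connection on the family over the upper half-plane. The extension is equivariant for the stabilizer of $D$ in $SL_2(\mathbb Z)$, which contains $\Gamma(N)$ when all $a_j$ are $N$-torsion.*

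Theorems A and B thus replace root systems by arbitrary divisors. Theorem C replaces the known examples by a classification of all arrangements, and the Corollary answers Suciu's question for 1-formality. No proof uses a case analysis.

**Comparison with [TLY].** Take $L$ to be the coweight lattice, the $\alpha_j$ the positive roots, and $a_j=0$. In the notation of §6, the gauge transformation $e^{-2\pi i\mathsf x(q)}$ turns $d+\omega$ into
$$d+\mathsf a(dz)+\sum_j\bigl(F(\alpha_j,w_j)-w_j^{-1}\bigr)(t_j)\,d\alpha_j .$$
This is the connection of [TLY], whose generators $x,y,t_\alpha$ are our $\mathsf x,\mathsf a,-t_j$.

## 2. The kernels

The function $F-1/u-1/w$ is holomorphic near $(0,0)$, and $2\pi iq=\kappa(u-\bar u)$. Hence, coefficientwise in $w$,
$$\phi-\frac{e^{-\kappa\bar uw}}{u}\ \text{ is smooth near }0,\qquad \partial_{\bar u}\phi=-\kappa(w\phi+1)\ \text{ away from }0.\tag{1}$$
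For $\lambda=m\tau-l$ with $m,l\in\mathbb Z$, put $\mathbf e_\lambda(u)=e^{2\pi i(mp+lq)}$. Then $\partial_{\bar u}\mathbf e_\lambda=\kappa\lambda\mathbf e_\lambda$. As an identity of distributions, the equation in (1) has the extra term $\pi\delta_0=\kappa\sum_\lambda\mathbf e_\lambda$ on the right. So $\phi$ has Fourier series
$$\phi\sim\sum_{\lambda\ne0}\frac{\mathbf e_\lambda(u)}{w+\lambda}.\tag{2}$$
In particular, $\phi$ has mean zero.

Each $\omega_j$ is logarithmic with residue $t_j$, and $\partial\omega_j=0$. Call the parts of (R1) and (R2) not involving $y$ the *$x$-relations*. If they hold and $D_j$ is linear, then $\operatorname{ad}x(v)$ acts on $\mathbb C[[w_j]]t_j$ as $\kappa_j\overline{\alpha_j(v)}w_j$. If they hold and $D_j$ is not linear, then $\operatorname{ad}x(v)$ kills $t_j$. In both cases we obtain
$$\bar\partial_{v'}\omega_j(v)+[x(v'),\omega_j(v)]=-h_j(v,v')t_j,\tag{3}$$
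and, near any point $z_0$,
$$e^{\operatorname{ad}x(z-z_0)}\omega_j=t_j\,d\log f_j+(\text{a smooth form}).\tag{4}$$

On a log resolution of $(A,D)$, with divisor $s_1\cdots s_r=0$, a wedge product of logarithmic forms has coefficients $O(|s_1\cdots s_r|^{-1})$. Such products are therefore integrable against smooth forms, even after multiplication by $G_j$. In particular their means exist.

**Lemma 1.**

(a) *The forms $\omega_j$ and $[\omega_j,\omega_k]$ have mean zero.*

(b) *Let $C\to A$ be a map from a smooth connected projective curve, with image not contained in $D_j$. Then $\int_C\omega_j\wedge\bar\sigma=0$ for every holomorphic 1-form $\sigma$ on $C$.*

*Proof.* Suppose $D_j$ is not linear. Let $\eta$ be $1$ or a scalar component of $\omega_k$, and let $\sigma$ be a constant form of type complementary to $\partial G_j\wedge\eta$. Then
$$\partial G_j\wedge\eta\wedge\sigma=d(G_j\eta\wedge\sigma).$$
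Put $G=\sum_lG_l$. Apply Stokes' theorem with the cutoff $\chi(G+R)$, where $\chi$ is smooth, vanishes on $(-\infty,0]$ and equals 1 on $[1,\infty)$. Up to sign, the error term is the integral of $\chi'(G+R)\,G_j\,\partial G\wedge\eta\wedge\sigma$. It tends to zero as $R\to\infty$ by dominated convergence. This proves (a). Part (b) follows in the same way from $\partial G_j\wedge\bar\sigma=d(G_j\bar\sigma)$, using the cutoff $\chi(G_j+R)$.

Suppose $D_j$ is linear. Then $\omega_j$ has mean zero by (2). For the bracket we may assume that $D_k$ is linear too. Either $du_j\wedge du_k=0$, or $(u_j,u_k)$ is surjective and Fubini's theorem applies. In (b), either $u_j$ is constant on $C$, or the integral equals
$$\int_{E_{\tau_j}}\phi(u,w_j)(t_j)\,du\wedge\overline{\operatorname{tr}\sigma}.$$
The trace of $\sigma$ is a constant multiple of $du$, so this vanishes. ∎

## 3. Proof of Theorem A

We may assume that $\mathfrak g$ is finite-dimensional and nilpotent, with lower central series $\mathfrak g^r$. The *leading term* of a nonzero $\mathfrak g$-valued form is its image in $\mathfrak g^r/\mathfrak g^{r+1}$, for the largest $r$ such that the form takes values in $\mathfrak g^r$. Put $\xi=x(dz)$, a closed $(0,1)$-form.

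### Part (1)

Write $\omega=\xi+K$. The curvature has components
$$\tfrac12[\xi,\xi],\qquad\bar\partial K+[\xi,K],\qquad\Omega=\tfrac12[K,K]$$
of types $(0,2)$, $(1,1)$ and $(2,0)$.

The first vanishes exactly when the $x(v)$ commute. For $v'\in V_j$, the coefficient $\bar\partial_{v'}K(v)+[x(v'),K(v)]$ of the second equals $[x(v'),t_j]\,\partial_v\log f_j$ plus a locally bounded function near $D_j^\circ$. So the vanishing of the first two components forces the $x$-relations. By (3), it is equivalent to the $x$-relations together with the last relation of (R1).

Assume these relations from now on. We must show that $\Omega=0$ is equivalent to the remaining ones. For $n=1$ both conditions are vacuous, so let $n\ge2$.

Put $\mathcal G=e^{\operatorname{ad}x(z-z_0)}$. Then $\mathcal GK$ is holomorphic away from $D$, and $\mathcal G$ does not change leading terms.

**Step 1: the residue of the curvature.** Let $z_0\in D_j^\circ$. By (4), near $z_0$ we have $\mathcal GK=t_j\,d\log f_j+\beta$ with $\beta$ smooth, hence holomorphic. Thus
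$$\mathcal G\Omega=d\log f_j\wedge[t_j,\beta]+\tfrac12[\beta,\beta].$$
This is holomorphic near $z_0$ if and only if $[t_j,\beta]$ pulls back to zero on $D_j$.

If $D_j$ is linear, take $f_j=\alpha_j(z-z_0)$; then $\mathcal G\omega_j-t_j\,d\log f_j$ is a multiple of $df_j$. Otherwise this difference is a multiple of $t_j$. In neither case does it contribute to the pullback of $[t_j,\beta]$. Moreover $\mathcal Gt_j=t_j$ along $D_j$, because there $z-z_0\in V_j$. So the pullback of $[t_j,\beta]$ is $\mathcal G\rho_j$, where
$$\rho_j=\Bigl[t_j,\ y(dz)+\sum_{k\ne j}\omega_k\Bigr]\Big|_{D_j^\circ}.$$
In particular, $\mathcal G\rho_j$ is holomorphic.

**Step 2: $\rho_j=0$ if and only if $[t_j,y(V_j)]=0$ and (R3) holds for $j$.** Let $C\subset D_j^\nu$ be a general complete intersection curve of very ample divisors; for $n=2$ take $C=D_j^\nu$. Then $C$ is smooth and connected. It meets the finitely many $Z$ with some $m_{Z,k}\ne0$ transversally, in nonempty and pairwise disjoint sets. The tangent lines of such curves are dense among all tangent lines of $D_j^\circ$.

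The form $\rho_j|_C$ is smooth outside these finite sets. At a point of $C\cap Z$, with image $z_0$ and local coordinate $s$, formula (4) gives
$$\mathcal G\rho_j|_C=\Bigl[t_j,\sum_{k\ne j}m_{Z,k}t_k\Bigr]\frac{ds}{s}+(\text{a smooth form}).\tag{5}$$
By Lemma 1(b), for all holomorphic 1-forms $\sigma$ on $C$,
$$\int_C\rho_j\wedge\bar\sigma=\int_C[t_j,y(dz)]\wedge\bar\sigma.\tag{6}$$

Suppose $\rho_j=0$. Then (5) gives (R3). By (6), the holomorphic form $[t_j,y(dz)]$ vanishes on every such $C$, so $[t_j,y(V_j)]=0$.

Conversely, suppose these relations hold. By (5), $\rho_j|_C$ is smooth on all of $C$. If it were nonzero, its leading term would be holomorphic by Step 1 and orthogonal to all holomorphic forms by (6). This is impossible. So $\rho_j$ vanishes on every such $C$, and hence identically.

**Step 3: conclusion.** By Lemma 1(a), the mean of $\Omega$ is $\frac12[y(dz),y(dz)]$. Together with Steps 1 and 2, this shows that $\Omega=0$ implies all the remaining relations.

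Conversely, assume them. By Steps 1 and 2, $\mathcal G\Omega$ extends holomorphically across each $D_j^\circ$. By Hartogs' theorem it extends across $\operatorname{Sing}D$. If $\Omega\neq0$, its leading term is therefore a holomorphic 2-form on $A$. Such a form is constant, and this one has mean zero, a contradiction. ∎

### Part (2)

Flatness gives $[\xi,\xi]=0$ and $\bar\partial K+[\xi,K]=0$. Let $r$ be the residue of $K$ along $D_j$, viewed as a smooth function on a resolution $\tilde D_j$. The polar part of the second equation gives $\bar\partial r+[\xi,r]=0$ on $\tilde D_j$.

If $r$ is constant modulo $\mathfrak g^m$, then $\bar\partial r$ is closed modulo $\mathfrak g^{m+1}$. So $r$ is pluriharmonic modulo $\mathfrak g^{m+1}$, and hence constant modulo $\mathfrak g^{m+1}$. By induction $r$ is a constant $t_j$. The equation then gives $[x(V_j),t_j]=0$, so the $x$-relations hold.

The form $N=K-y(dz)-\sum\omega_j$ has mean zero and is locally bounded near each $D_j^\circ$. By (3), $\bar\partial N+[\xi,N]$ is a constant form. If $N\ne0$, its leading term $N_0$ therefore has $\bar\partial N_0$ constant.

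On the preimage of $U$ in $V$, each coefficient of $N_0$ is thus an antilinear function plus a holomorphic function. The latter extends to $V$ by the theorems of Riemann and Hartogs. So the coefficients of $N_0$ are harmonic on $A$ with mean zero, and $N_0=0$. This contradiction shows that $N=0$. ∎

## 4. Proof of Theorem B

We follow the usual method of [Ko, CEE]: verify the relations topologically, and use monodromy to show that there are no others.

Identify $H=H_1(A,\mathbb C)=V\otimes_{\mathbb R}\mathbb C$ with $\mathfrak t_1$ by $v\mapsto x(v)+y(v)$, and put $H_j=V_j\otimes_{\mathbb R}\mathbb C$. Then (R1) and (R2) become
$$[v,v']=2\pi i\sum_jc_j(v,v')t_j\quad(v,v'\in H),\qquad[H_j,t_j]=0.\tag{7}$$

Let $\mathfrak m$ be the Malcev Lie algebra of $\pi_1(U)$. Put $W_1=\mathfrak m$ and $W_2=\ker(\mathfrak m\to H)$. For $r\geq3$ let $W_r$ be the closure of $\sum_{a+b=r}[W_a,W_b]$. This filtration defines the same topology as the lower central series.

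The map $\pi_1(U)\to\Lambda$ is onto, and its kernel is normally generated by meridians. All positive meridians of $D_j$ are conjugate, so their logarithms have a common class $\mu_j\in W_2/W_3$. Hence $\operatorname{gr}^W\mathfrak m$ is generated by $H$ and the $\mu_j$. If a loop $\gamma$ in $U$ bounds a disc $\Delta$ in $A$, then making $\Delta$ transverse to $D$ shows that
$$\log\gamma\equiv\sum_j(\Delta\cdot D_j)\,\mu_j\pmod{W_3}.\tag{8}$$

We check the relations with $\mu_j$ in place of $2\pi i\,t_j$.

*(R1).* Two based loops in $U$ with classes $v,v'\in\Lambda$ extend to a map from a 2-torus to $A$. Its intersection number with $D_j$ is $c_j(v,v')$. Apply (8) to the commutator of the loops.

*(R2).* The normal circle bundle over a loop $\gamma$ in $D_j^\circ$ is a torus mapping to $U$. So a push-off $\gamma'$ of $\gamma$ commutes with a meridian of $D_j$. It remains to see that the classes of such loops span $V_j$ over $\mathbb R$.

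Suppose $\beta\in V^*$ and $\operatorname{Re}\beta$ vanishes on these classes. The map $H_1(D_j^\circ)\to H_1(\tilde D_j)$ is onto, so $\operatorname{Re}\beta$ is exact on $\tilde D_j$. By Hodge theory $\beta$ vanishes on $\tilde D_j$, hence on $V_j$.

*(R3).* Take a small holomorphic disc in $D_j^\nu$ transverse to $Z$ at a general point. Its boundary $\gamma$ lies in $D_j^\circ$. The push-off $\gamma'$ bounds a disc in $A$ with intersection number $m_{Z,k}$ with $D_k$ for $k\ne j$. Since $\gamma'$ commutes with a meridian of $D_j$, (8) gives (R3) in $W_4/W_5$.

We obtain a surjection $\mathfrak t\to\operatorname{gr}^W\mathfrak m$ with $t_j\mapsto\mu_j/2\pi i$.

By Theorem A, the iterated integrals $1+\int_\gamma\omega+\int_\gamma\omega\omega+\cdots$ define a homomorphism $\pi_1(U)\to\exp\hat{\mathfrak t}$. Its logarithm sends a loop to its class in $H$ modulo weight $\ge2$. It sends a meridian of $D_j$ to $2\pi i\,t_j$ modulo weight $\ge3$.

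The induced map $\mathfrak m\to\hat{\mathfrak t}$ is therefore filtered, and the composite $\mathfrak t\to\operatorname{gr}^W\mathfrak m\to\mathfrak t$ is the identity. Both arrows are thus bijective. By completeness, so is $\mathfrak m\to\hat{\mathfrak t}$. ∎

## 5. Formality

Let $D$ be an arrangement. Let $T$ be the vector space with basis $(t_j)$, and let $T_P$ be the span of the $t_j$ with $j\in P$. Put $s_P=\sum_{j\in P}t_j$ and $H_P=H_j$ for $j\in P$. Define
$$c=2\pi i\sum_Pc_P\,s_P:\textstyle\bigwedge^2H\to T,\qquad T_0=\operatorname{im}c.$$
The form $c_P$ is a nonzero multiple of $\alpha_P\wedge\bar\alpha_P$, and its radical is $H_P$. Since $H/H_P$ has dimension 2, the Jacobi map
$$b(v_1\wedge v_2\wedge v_3)=\sum_{\rm cyclic}v_1\otimes c(v_2\wedge v_3)$$
takes values in $\bigoplus_PH_P\otimes s_P$. Up to a scalar, its transpose is
$$\textstyle\bigoplus_PH_P^*\to\bigwedge^3H^*,\qquad(\beta_P)\mapsto\sum_P c_P\wedge\beta_P,$$
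which identifies each $H_P^*$ with $c_P\wedge H^*$. Therefore
$$(*)\iff b:\textstyle\bigwedge^3H\to\bigoplus_PH_P\otimes s_P\ \text{ is surjective.}\tag{9}$$

The same observation shows that $H\oplus T\oplus\bigoplus_j(H/H_j)\otimes t_j$, with the evident brackets, is a graded Lie algebra. It is a quotient of $\mathfrak t$. Consequently $\mathfrak t_2=T$, and
$$T_P\ \text{ is the centralizer of $H_P$ in $T$.}\tag{10}$$

**Lemma 2.** *Assume $(*)$. For each direction $Q$, the restrictions $c_P|_{H_Q}$ with $P\ne Q$ are linearly independent. In particular, the $c_P$ are linearly independent, and any three distinct $\alpha_P$ are linearly independent.*

*Proof.* Suppose $\sum_{P\neq Q}k_Pc_P$ vanishes on $H_Q$. Then it equals $\alpha_Q\wedge\bar\beta+\gamma\wedge\bar\alpha_Q$ for some $\beta,\gamma\in V^*$. Wedging with $\alpha_Q$ gives $\sum k_Pc_P\wedge\alpha_Q\in c_Q\wedge H^*$. Since $c_P\wedge\alpha_Q\ne0$, condition $(*)$ forces every $k_P$ to vanish.

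The $c_P$ are then independent because $c_Q\ne0$ and $c_Q|_{H_Q}=0$. If $\alpha_P,\alpha_{P'},\alpha_Q$ were dependent, then $c_P$ and $c_{P'}$ would be proportional on $H_Q$. ∎

### Proof of Theorem C(1)

**Sufficiency.** Assume $(*)$. Any two nonparallel components meet. By Lemma 2, no third component contains a component of their intersection. So (R3) says exactly that $[T_P,T_Q]=0$ for $P\ne Q$.

Choose a complement $T_P'$ of $\mathbb Cs_P$ in $T_P$. Let $\mathfrak q$ be the Lie algebra generated by $H\oplus\bigoplus_P T'_P$ with the quadratic relations
$$\ker c\subset\textstyle\bigwedge^2H,\qquad[H_P,T_P']=0,\qquad[T'_P,T'_Q]=0\quad(P\ne Q).$$
These hold in $\mathfrak t$, so there is a map $\mathfrak q\to\mathfrak t$. We construct its inverse.

By Lemma 2, $T_0=\bigoplus\mathbb Cs_P$. So there are elements $s_P\in[H,H]\subset\mathfrak q$ for which the first relation of (7) holds. Together with the $T'_P$ they define a map $T\to\mathfrak q$.

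The Jacobi identity and (9) give $[H_P,s_P]=0$ in $\mathfrak q$, hence $[H_P,T_P]=0$. For $P\ne Q$, Lemma 2 gives $s_P\in[H_Q,H_Q]$, so $[s_P,T_Q]=0$. Thus $[T_P,T_Q]=0$. All relations of $\mathfrak t$ hold in $\mathfrak q$, and $\mathfrak q\cong\mathfrak t$. By Theorem B, $U$ is 1-formal.

**Necessity.** Suppose $\hat{\mathfrak t}$ is the completion of a quadratic Lie algebra. The degree derivation of that algebra acts as the identity on the abelianization. It therefore preserves $\hat{\mathfrak t}_{\ge2}$, and hence the whole weight filtration. So it induces a weight-preserving derivation $e$ of $\mathfrak t$.

We have $e=1$ on $H$ and on $T/T_0$, and $e=2$ on $T_0=[H,H]$. Thus $T_0$ is the 2-eigenspace of $e$ on $T$. By (10), $e$ preserves each $T_P$, so $T_0=\bigoplus_P(T_0\cap T_P)$. The projection of $T_0$ to $T_P$ is $\mathbb Cs_P$. Hence $s_P\in T_0$ for all $P$.

The second cohomology of a quadratic Lie algebra is spanned by products of classes of degree one. This is a property of the continuous cohomology of the completion, so it holds for $\hat{\mathfrak t}$. Dually, $H_2(\mathfrak t)\to\bigwedge^2\mathfrak t^{\rm ab}$ is injective.

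The elements of $H_P\otimes s_P\subset\bigwedge^2\mathfrak t$ are Chevalley–Eilenberg cycles of weight 3. They map to zero in $\bigwedge^2\mathfrak t^{\rm ab}$, so they are boundaries. The weight 3 part of $\bigwedge^3\mathfrak t$ is $\bigwedge^3H$, on which the boundary map is $\pm b$. So $b$ is surjective, and (9) gives $(*)$. ∎

By Lemma 2, a root system arrangement is 1-formal exactly when all its irreducible factors have rank one. This exception should be added to the non-formality statement of [TLY].

### Proof of Theorem C(2)

**Sufficiency.** Suppose the $\alpha_P$ are independent. They define a surjection from $A$ to a product of elliptic curves $\prod E_P$. Under it, $U$ is the preimage of $\prod(E_P\setminus S_P)$ for finite nonempty sets $S_P$.

The identity component of the kernel splits off from $A$ as a real torus, and tori are formal. So we may assume that the surjection is an isogeny. Multiplication by some integer $m$ on $\prod E_P$ factors through it. Hence $U$ is the quotient of $\prod C_P$, where $C_P=E_P\setminus m^{-1}S_P$, by a subgroup of $\prod E_P[m]$.

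Since $C_P$ is affine, we can choose an $E_P[m]$-stable space of holomorphic 1-forms mapping isomorphically onto $H^1(C_P)$. Products of these forms vanish. This gives an equivariant quasi-isomorphism of algebras from $H^*(C_P)$ to the de Rham complex of $C_P$. Taking the tensor product and then invariants shows that $U$ is formal.

**Necessity.** Suppose that $U$ is formal and the $\alpha_P$ are dependent. Then $U$ is 1-formal, so the $c_P$ are independent by part (1) and Lemma 2. The residue sequence
$$0\to H^1(A)\to H^1(U)\to\mathbb C^J\to H^2(A)$$
now shows that $H^1(U)$ is spanned by constant forms and by the closed forms
$$\sum_jk_j\,\partial G_j\qquad\text{with }\sum_{j\in P}k_j=0\text{ for every }P.\tag{11}$$

Regard $\alpha_j$ as a constant 1-form, rescaled so that $d\partial G_j=\alpha_j\wedge\bar\alpha_j$. Choose components $D_1,\dots,D_r$ whose directions are distinct and form a minimal dependent set. Then $r\ge3$, and $\sum_{j\le r}l_j\alpha_j=0$ with all $l_j\ne0$.

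Put $\Theta=\alpha_2\wedge\dots\wedge\alpha_r\neq0$. Each $\alpha_j$ with $j\le r$ divides $\Theta$, so we can choose $\beta_j\in\bigwedge^{r-2}V^*$ with $\beta_j\wedge\alpha_j=\bar l_j\Theta$. Set $\beta_j=0$ for the other $j\in J$. The form $\eta=\sum\beta_j\wedge\partial G_j$ is closed, because
$$d\eta=\pm\,\Theta\wedge\overline{\textstyle\sum l_j\alpha_j}=0.$$

Let $B$ be the Sullivan algebra freely generated by the constant 1-forms and by elements $g_1,\dots,g_r$ of degree one, with $dg_j=\alpha_j\wedge\bar\alpha_j$. It maps to the de Rham complex of $U$ by $g_j\mapsto\partial G_j$. By formality and the lifting property of Sullivan algebras, there is a morphism of differential graded algebras $\Psi:B\to H^*(U)$ inducing the same map on cohomology. Thus $[\eta]=\sum[\beta_j]\,\Psi(g_j)$.

By (11), there are then $\gamma_j\in\bigwedge^{r-2}V^*$, with $\sum_{j\in P}\gamma_j=0$ for every $P$, such that the closed form
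$$\sum_{j\in J}(\beta_j-\gamma_j)\wedge\partial G_j$$
has a class coming from $A$. Its Leray residue along $D_j^\circ$ is the class of $\pm(\beta_j-\gamma_j)|_{D_j^\circ}$, which must therefore vanish.

Holomorphic forms on a smooth connected projective variety inject into the cohomology of any nonempty Zariski open subset [De, §3.2]. So $\beta_j-\gamma_j$ vanishes on $V_j$ for every $j$. Summing over the direction of $D_1$ gives $\beta_1|_{V_1}=0$. This contradicts $\beta_1\wedge\alpha_1\ne0$. ∎

### Proof of the Corollary

Split $(*)$ into its two conjugate Hodge components. Since the $\alpha_P$ are real, it is equivalent to the following condition:
$$\text{if }\sum_P\beta_P\otimes\alpha_P\otimes\alpha_P\text{ is a symmetric tensor, with }\beta_P\in V^*,\text{ then }\beta_P\in\mathbb C\alpha_P\text{ for all }P.\tag{12}$$

**The criterion.** Let $I\subset\operatorname{Sym}V$ be the ideal of the points $[\alpha_P]$. Then $I_d^\perp$ is spanned by the $\alpha_P^{\otimes d}$, and $(V\cdot I_2)^\perp$ is the space of symmetric tensors in $V^*\otimes I_2^\perp$.

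By Lemma 2, $(*)$ implies that the $\alpha_P^{\otimes2}$ are independent, which means that the points impose independent conditions on quadrics. Given this independence, (12) says exactly that $I_3=V\cdot I_2$. The independence also makes the ideal sheaf 3-regular, so $I$ is generated in degrees at most 3. This proves the criterion. It depends only on the configuration of the points inside their linear span.

**The poset determines 1-formality.** The poset determines the rank $r$ of the $\alpha_P$. It also determines the directions, since distinct components are parallel exactly when they are disjoint.

Let $M$ be the matrix whose columns are the $\alpha_P$, written in a basis of the saturation of their span in $L^*$. For a set $S$ of $r$ directions, choose one component in each. Their intersection has exactly $\det(M_S)^2$ connected components of codimension $r$. So the poset determines these numbers.

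Let $\Pi=M^T(MM^T)^{-1}M$ be the orthogonal projection onto the row space of $M$. For a diagonal matrix $X$ of indeterminates,
$$\det(1+X\Pi)=\frac{\det\bigl(M(1+X)M^T\bigr)}{\det(MM^T)}.$$
By the Cauchy–Binet formula, the poset determines the right side, and hence all principal minors of $\Pi$. Real symmetric matrices with equal principal minors are conjugate by a diagonal matrix of signs [ES]. So $M$ is determined up to $GL_r(\mathbb R)$ and signs of columns. This determines the point configuration.

**The matroid does not.** The graphic arrangement of $K_{3,3}$ is 1-formal by [BMPP]. It gives nine vectors spanning $\mathbb Q^5$ that satisfy (12). Condition (12) says that a certain linear map has the largest possible rank, so it is Zariski open. Hence it holds for nine general rational vectors in $\mathbb Q^5$, whose matroid is the uniform matroid $U_{5,9}$.

The vectors $(1,k,k^2,k^3,k^4)$ for $k=1,\dots,9$ have the same matroid. Every quadric through these nine points contains the rational normal quartic, since it restricts to a polynomial of degree at most 8. So their ideal is not generated in degrees at most 2. ∎

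## 6. Extension over the moduli space

Fix an integral arrangement. Write $j\parallel k$ when $D_j$ and $D_k$ have the same direction, allowing $j=k$, and choose signs so that then $\alpha_j=\alpha_k$.

The coordinates $z=p+\tau q$, with $p,q\in L_{\mathbb R}/L$, identify all the $L\otimes E_\tau$ with one real torus. We hold the real coordinates of the $a_j$ fixed. Then the manifold $U$ does not depend on $\tau$, and by (7) neither does $\mathfrak t$. Below, $\partial_\tau$ is taken at fixed $(p,q)$.

For $v\in L$ let $\mathsf a(v),\mathsf b(v)\in H$ be the classes of $v$ and $\tau v$. Extend $\mathsf a,\mathsf b$ complex linearly to $V$, and put $\mathsf x=(\tau\mathsf a-\mathsf b)/2\pi i$. For real $v$ we have $x(v)=\kappa\,\mathsf x(v)$. Taking $e_j\in L$ gives $w_j=\operatorname{ad}\mathsf x(e_j)$.

Put $\psi=\frac1{2\pi i}\partial_w\phi$. Since $\partial_wF$ has no pole at $u=0$, the function $\psi-q\phi$ is smooth near $u=0$. We denote its value there by
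$$\psi(0,w)=\tfrac1{2\pi i}\bigl((\theta'/\theta)'(w)+w^{-2}\bigr).$$
The function $g=\sum_j\psi(u_j,w_j)t_j$ on $U$ is bounded in each weight and has mean zero.

**Theorem D (precise form).** *There is a derivation $\delta=\delta(\tau)$ of $\hat{\mathfrak t}$ with*
$$\delta\,\mathsf x(v)=0,\qquad\delta t_j=\Bigl[t_j,\sum_{k\parallel j}\psi(a_j-a_k,w_k)t_k\Bigr],$$
$$\delta\,\mathsf a(v)=-\frac1{2\pi i}\sum_j\sum_{k\parallel j}\alpha_j(v)\sum_{\lambda\ne0}\mathbf e_\lambda(a_k-a_j)\bigl[(w_j+\lambda)^{-1}t_j,\ (w_k-\lambda)^{-2}t_k\bigr].$$
*The $\hat{\mathfrak t}\rtimes\operatorname{Der}\hat{\mathfrak t}$-valued form $\omega+(g+\delta)\,d\tau$ defines a flat connection on $U\times\{\operatorname{Im}\tau>0\}$. It is equivariant for the stabilizer of $D$ in $SL_2(\mathbb Z)$.*

The sum over $\lambda$ converges absolutely in each weight.

*Proof.* All terms are holomorphic in $\tau$ at fixed $(p,q)$. With $d$ denoting the differential along $U$, put
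$$\Xi=\partial_\tau\omega-dg-[\omega,g].$$
Given Theorem A, flatness means that $\Xi=-\delta\omega$. We obtain $\delta$ from Theorem A(2), so that no relations have to be checked.

**Step 1: $\Xi$ is logarithmic.** Write
$$\omega=K'-2\pi i\,\mathsf x(dq),\qquad K'=\mathsf a(dz)+\sum\omega_j.$$
In the coframe $(dz,dq)$, the $dz\wedge dz$ part of the curvature of $\omega$ is $\frac12[K',K']$. So $[K'(v),K'(v')]=0$ for all $v,v'$.

The heat equation $2\pi i\,\partial_\tau F=\partial_u\partial_wF$ (see [CEE, BL]) and the $w$-derivative of (1) give
$$\partial_\tau\phi=\partial_p\psi,\qquad(\partial_q-\tau\partial_p)\psi=\phi+2\pi i\,w\psi .$$
Therefore $\partial_\tau(\phi\,du)=d\psi-2\pi i\,w\psi\,dq$. Writing $\phi=\sum\phi_rw^r$, we obtain
$$\Xi=\sum_j\sum_{r\ge1}\phi_r(u_j)\,\partial_\tau(w_j^rt_j)\,du_j-[K',g].\tag{13}$$
By (1) and (2), the double sum is logarithmic, with zero residues and zero mean.

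Near a point $z_0=p_0+\tau q_0$, the function $g^0=g-K'(q-q_0)$ is smooth, because $\psi-q\phi$ is. Since the values of $K'$ commute, $[K',g]=[K',g^0]$. This is logarithmic, and hence so is $\Xi$.

**Step 2: existence of $\delta$.** Both $\partial_\tau\omega$ and $dg+[\omega,g]$ are closed for $d+\operatorname{ad}\omega$. So $\omega+\varepsilon\Xi$ is flat, with values in $\hat{\mathfrak t}[\varepsilon]/(\varepsilon^2)$. By Theorem A, it is the image of $\omega$ under a Lie algebra map from $\hat{\mathfrak t}$ which fixes $x$ and is the identity modulo $\varepsilon$. Write this map as $1-\varepsilon\delta$. Then $\delta$ is a derivation, $\delta\mathsf x=0$, and $\Xi=-\delta\omega$.

**Step 3: the formulas.** By Theorem A(2), $\delta t_j$ is the residue of $-\Xi$ at any $z_0\in D_j^\circ$. By (13), this is
$$[t_j,g^0(z_0)]=\Bigl[t_j,\ \psi(0,w_j)t_j+\sum_{k\ne j}\psi(u_k(z_0),w_k)t_k\Bigr].$$
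Averaging over $z_0\in D_j$ removes the terms with $k$ not parallel to $j$ and gives the stated formula.

The map $\mathsf a-y$ takes values in $x(V)$, so $\delta\mathsf a=\delta y$. By Theorem A(2) and (13), $\delta\mathsf a(v)$ is therefore the mean of $[K'(v),g]$. Only parallel pairs contribute to this mean, and their contributions follow from (2) by Parseval's formula. That formula applies because $\phi$ is integrable, $\psi$ is bounded, and the resulting series converges absolutely.

**Step 4: equivariance.** An element of the stabilizer acts on $U$ and on $\mathfrak t$, and carries each complex structure of the family to another one. By Theorem A(2) it preserves the family of forms $\omega$. So it suffices to show that the flat extension with $g$ of mean zero is unique.

For fixed $\tau$, the difference $(g_1,\delta_1)$ of two such extensions satisfies $dg_1+[\omega,g_1]=\delta_1\omega$. Let $\zeta$ be the value of $g_1$ at a base point. Then $g_2=g_1-\zeta$ and $\delta_2=\delta_1+\operatorname{ad}\zeta$ satisfy the same equation.

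Thus $(1+\varepsilon\delta_2)\omega$ is the transform of $\omega$ by the gauge transformation $1+\varepsilon g_2$, which is trivial at the base point. So $1+\varepsilon\delta_2$ fixes the monodromy, and $\delta_2=0$ by Theorem B. Then $g_2$ is horizontal and vanishes at a point, so $g_1=\zeta$ is constant. Its mean is zero, so $g_1=0$ and $\delta_1=0$. ∎
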